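\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Hill--Robertson effect in asexual populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Wright--Fisher diffusion for a population without
recombination in which fitness is additive over loci. Since the work of
Fisher, Muller, Hill and Robertson, such a population has been expected to
respond less to selection than one that recombines freely. We prove this
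for all population sizes and all selection coefficients. For two or more
loci starting in linkage equilibrium, the expected fitness after fixation
is strictly less than the sum of Kimura's one-locus values. Under recurrent
mutation, with any distribution of effects of finite variance, the speed of
adaptation is at most the speed for independent sites. A new mutation on a
polymorphic background has a fixation probability strictly between the
neutral value and Kimura's value. The proofs use a Girsanov transform to
write the law of the final fitness through partition functions of
noncolliding particles.
\end{abstract}

\section{Introduction and outline}

Let $H$ be a finite set of haplotypes, where $h\in H$ has fitness
$w_h\in\R$. In an asexual population of size $N\in(0,\infty)$, the
haplotype frequencies follow the Wright--Fisher SDE
\begin{equation}\tag{$*$}\label{sde}
 dX_h=\Bigl(w_h-\sum_{g}w_gX_g\Bigr)X_h\,dt
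      +\sum_{g\ne h}\sqrt{\tfrac1N X_hX_g}\;dW_{hg}.
\end{equation}
There is one independent Brownian motion $W_{hg}=-W_{gh}$ for each pair of
haplotypes. Almost surely, one haplotype becomes fixed. If there are just
two, and one has advantage $s\neq0$ and initial frequency $p$, then by
Kimura (1962) it fixes with probability
\begin{equation}\label{kimura}
 u(s,p):=\frac{1-e^{-2Nsp}}{1-e^{-2Ns}}.
\end{equation}
As $p\to0$ we have $u(s,p)/p\to\kappa(Ns)$, where
$\kappa(y):=2y/(1-e^{-2y})$ and $\kappa(0):=1$.

Now suppose that there are $L$ loci, and that locus $\ell$ carries an
allele with effect $s_\ell$ and initial frequency $p_\ell$. Effects add up,
and initially the loci are independent (\emph{linkage equilibrium}). With
free recombination the loci perform independent diffusions, and the
expected final fitness is $\sum_\ell s_\ell u(s_\ell,p_\ell)$. Without
recombination the population follows \eqref{sde} with $H=\{0,1\}^L$. The
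\emph{Hill--Robertson effect} is the assertion that linkage makes selection
less effective. Its counterpart under recurrent mutation, that an asexual
population adapts no faster than a freely recombining one, is the
\emph{Fisher--Muller hypothesis}.

We prove both comparisons, with no parameter assumed small or large.
Theorem~\ref{T1} in Section~\ref{ss:limit} bounds the final fitness reached
from standing variation. Theorem~\ref{T2} in Section~\ref{ss:speed} bounds
the speed of adaptation for an arbitrary mixture of beneficial and
deleterious mutations. Theorem~\ref{T3} in Section~\ref{ss:single} treats
the fate of a single new mutation. Sections~\ref{S1}, \ref{S2} and~\ref{S3}
contain the proofs. The main step is Proposition~\ref{P:key}, an inequality
for the effect of adding one locus to an arbitrary population.

\section{History and background of the problem}

Fisher (1930) and Muller (1932) explained the advantage of sex by the
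competition between favourable mutations that arise in different
individuals. Maynard Smith (1968) objected that in an infinite population
without epistasis, linkage equilibrium persists and recombination changes
nothing. Any advantage must therefore come from random drift. Hill and
Robertson (1966) found, largely by simulation, that drift and linkage
together lower the limit attained by selection. Felsenstein (1974)
identified this as the mechanism behind both the Fisher--Muller argument
and Muller's ratchet. Birky and Walsh (1988) argued that linked selection
lowers the fixation probability of beneficial mutations and raises that of
deleterious ones.

The analytical support for these statements comes from limiting regimes.
Barton (1995) uses branching process approximations, and Barton and Otto
(2005) expand around the deterministic dynamics. Lessard and Kermany (2012)
and Good and Desai (2013) expand in the strength of selection.
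Cuthbertson, Etheridge and Yu (2012) treat two competing sweeps under
strong selection. For Moran models with recurrent mutation, Yu, Etheridge
and Cuthbertson (2010), Kelly (2013) and Schweinsberg (2017) obtain bounds
or asymptotics for the speed as $N\to\infty$. We know of no earlier proof
of either comparison for all parameter values, even with two loci. The
obstacle is that linkage disequilibrium takes both signs along a typical
path, so that the loss appears only on average.

Fixation probabilities for \eqref{sde} with more than two haplotypes were
expanded in powers of the selection coefficients by Overall and Waxman
(2024). Yuzbashyan, Feigel and Morozov (2026) obtain them exactly by a
recursive formula. They report that, in the cases they examine,
interference pushes the fixation probability of a target mutation below a
mean-field approximation. This is the closest earlier work. We derive the
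exact formulas that we need, but the contribution of this paper lies in the
inequalities and not in the solvability of \eqref{sde}.

Our starting point is the change of measure with which Pfaffelhuber, Staab
and Wakolbinger (2012), building on Ethier and Shiga (2000), construct
Muller's ratchet with compensatory mutations. They observe that the
Girsanov density for linear selection involves only the mean and the
variance of fitness, and that it remains usable when fitness is unbounded.
We use this density first to find martingales, and then to construct the
process with mutation.

\section{Results}

All three theorems concern the \emph{fitness distribution} of the
population, which for \eqref{sde} is $\sum_hX_h\delta_{w_h}$. It is a
Markov process, because merging haplotypes of equal fitness gives another
system of the form \eqref{sde}.

We write $\mathcal P_2$ for the set of probability measures on $\R$ with
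finite second moment. For $\mu\in\mathcal P_2$, let $m(\mu)$ and $V(\mu)$
be its mean and variance, and let $\langle\mu,f\rangle:=\int f\,d\mu$. The
usual stochastic order is denoted by $\preceq$. Throughout, $\xi$ is a
logistic random variable, independent of everything else, with
\[
 \PP[\xi\le a]=(1+e^{-2Na})^{-1}.
\]

\subsection{The limit of selection}\label{ss:limit}

\begin{definition}[Final fitness]
For a finitely supported probability measure $\mu$, let $\chi_\mu$ be the
fitness of the haplotype that fixes in \eqref{sde} when the initial fitness
distribution is $\mu$. For $\nu\in\mathcal P_2$, put
\[
 \beta_{s,p}:=(1-p)\delta_0+p\delta_s,\qquad \nu_{s,p}:=\nu*\beta_{s,p}.
\]
Thus $\nu_{s,p}$ arises from $\nu$ by adding one locus in linkage
equilibrium.
\end{definition}

\begin{theorem}[Linkage lowers the limit of selection]\label{T1}
Let $\nu$ be finitely supported and $L\ge1$. For $\ell\le L$ let
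$s_\ell\ne0$ and $p_\ell\in(0,1)$, and put
$\mu:=\nu*\beta_{s_1,p_1}*\dots*\beta_{s_L,p_L}$. Let $I_1,\dots,I_L$ be
Bernoulli variables with means $u(s_\ell,p_\ell)$, independent of each
other and of $\chi_\nu$. Then, for every $N\in(0,\infty)$,
\begin{equation}\label{T1a}
 \chi_\mu+\xi\;\preceq\;\chi_\nu+\sum_{\ell=1}^Ls_\ell I_\ell+\xi .
\end{equation}
In particular,
\begin{equation}\label{T1b}
 \E[\chi_\mu]\le\E[\chi_\nu]+\sum_{\ell=1}^Ls_\ell\,u(s_\ell,p_\ell).
\end{equation}
The inequality \eqref{T1b} is strict unless $L=1$ and $\nu$ is a point mass.
\end{theorem}

The choice $\nu=\delta_0$ gives the comparison described in the
Introduction. If moreover $L\ge2$ and all loci have the same $s>0$ and the
same $p$, then by symmetry each favourable allele fixes with probability
strictly less than $u(s,p)$.

\begin{remark}[The role of $\xi$]
The variable $\xi$ cannot be dropped from \eqref{T1a}. The exponential of
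$-2N$ times the mean fitness is a bounded martingale under \eqref{sde}.
Hence $\E[e^{-2NY}]=e^{-2Nm(\mu)}$ both for $Y=\chi_\mu$ and for
$Y=\chi_\nu+\sum s_\ell I_\ell$. A stochastic order between these two
variables would force their laws to agree.

For example, let $\nu=\delta_0$, $N=s_1=s_2=1$ and $p_1=p_2=\frac12$. By
Lemma~\ref{L:fix}, the final fitness equals $0,1,2$ with probabilities
close to $0.068$, $0.427$, $0.505$. For independent loci the values are
$0.072$, $0.393$, $0.534$.
\end{remark}

\subsection{The speed of adaptation}\label{ss:speed}

Let $\Lambda$ be a finite measure on $\R\setminus\{0\}$ with
$\int s^2\Lambda(ds)<\infty$. Every individual acquires mutations with
effect in $ds$ at rate $\Lambda(ds)$. Put
$Af(x):=\int(f(x+s)-f(x))\Lambda(ds)$.

\begin{definition}[Martingale problem]\label{D:mp}
Let $(X_t)_{t\ge0}$ be a $\mathcal P_2$-valued process with weakly
continuous paths and continuous second moment. It \emph{solves the
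martingale problem} if, for every Lipschitz function $f$,
\begin{equation}\label{mp}
 \langle X_t,f\rangle-\int_0^t\bigl(\Cov_{X_r}(\mathrm{id},f)
      +\langle X_r,Af\rangle\bigr)\,dr
\end{equation}
is a continuous local martingale with quadratic variation
$\frac1N\int_0^t\Cov_{X_r}(f,f)\,dr$. The \emph{neutral} problem is obtained
by deleting the covariance from \eqref{mp}.
\end{definition}

The fitness distribution of \eqref{sde} solves this problem with
$\Lambda=0$.

With free recombination, each mutation follows its own one-locus diffusion.
Mutations with effect in $ds$ that are destined to fix then arise at rate
$\kappa(Ns)\Lambda(ds)$. Let $(S_t)_{t\ge0}$ be the compound Poisson
process with this jump measure and $S_0=0$. Its mean rate of increase is
the classical speed for independent sites,
\[
 v:=\int s\,\frac{2Ns}{1-e^{-2Ns}}\,\Lambda(ds).
\]

\begin{theorem}[Fisher--Muller inequality]\label{T2}
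For every $N\in(0,\infty)$, the martingale problem with $X_0=\delta_0$ has a
solution, unique in law. For all $t\ge0$, the mean fitness $m(X_t)$ is
integrable and
\begin{equation}\label{T2a}
 m(X_t)+\xi\;\preceq\;S_t+\xi,\qquad \E[m(X_t)]\le vt .
\end{equation}
\end{theorem}

\begin{remark}[Deleterious mutations]
The speed $v$ may be negative. For $\Lambda=\lambda\delta_{-\alpha}$ with
$\alpha>0$, the process is Muller's ratchet. Theorem~\ref{T2} then says that
the expected number of mutations per individual at time $t$ is at least
$2N\alpha\lambda t/(e^{2N\alpha}-1)$. So one inequality covers both
phenomena that Felsenstein (1974) attributed to a common cause.
\end{remark}

\subsection{A single new mutation}\label{ss:single}

Let $\nu$ be finitely supported, and add one locus in linkage equilibrium,
carrying an allele with effect $s$ and frequency $p$. Write $u_\nu(s,p)$ for
the probability that this allele fixes under \eqref{sde}. The limit
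$p\to0$ describes a new mutation in a randomly chosen individual.

\begin{theorem}[Linked variation weakens selection]\label{T3}
Suppose that $\nu$ is not a point mass. Then
$U_\nu(s):=\lim_{p\to0}u_\nu(s,p)/p$ exists, and
\[
 1<U_\nu(s)<\kappa(Ns)\quad\text{if }s>0,\qquad
 \kappa(Ns)<U_\nu(s)<1\quad\text{if }s<0 .
\]
\end{theorem}

\begin{remark}[Scope]
We compare complete linkage with independent loci, both in the diffusion
scaling. We do not treat intermediate recombination rates. For loci with
unequal parameters and intermediate frequencies, Theorem~\ref{T1} controls
the total response and not each locus separately. We also do not prove that
the long-run speed in Theorem~\ref{T2} is strictly below $v$.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S1}

Multiplying fitness by $N$ and measuring time in units of $N$ reduces all
statements to the case $N=1$. \emph{We assume $N=1$ from now on.}

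In Section~\ref{ss:F} we attach a function $F_\mu$ to each fitness
distribution $\mu$. Proposition~\ref{P:mart} shows that selection and
resampling together leave $F$ unchanged on average. This identifies $F_\mu$
with the distribution function of $\chi_\mu+\xi$. Proposition~\ref{P:key}
compares $F$ before and after a locus is added, and Theorem~\ref{T1}
follows by induction.

\subsection{A transform of the fitness distribution}\label{ss:F}

For $\mu\in\mathcal P_2$ and $z\notin\R$, let
$G_\mu(z):=\int(z-x)^{-1}\mu(dx)$. There is a nonnegative measure
$\rho_\mu$ of total mass $V(\mu)$ such that
\begin{equation}\label{nev}
 \frac1{G_\mu(z)}=z-m(\mu)-\int\frac{\rho_\mu(dy)}{z-y};
\end{equation}
see Maassen (1992), Proposition 2.2. If the support of $\mu$ consists of
$x_1<\dots<x_K$, then $G_\mu$ changes sign between neighbouring atoms, and
\begin{equation}\label{ratio}
 G_\mu(z)=\frac{\prod_{j=1}^{K-1}(z-y_j)}{\prod_{i=1}^K(z-x_i)}
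\end{equation}
with $x_1<y_1<x_2<\dots<y_{K-1}<x_K$. This encoding of a measure by
interlacing sequences is the Markov--Krein correspondence; see Kerov (1998).

\begin{definition}[The transform $F$]
Let $b_k:=(k-\frac12)\pi$. For $\mu\in\mathcal P_2$ and $a\in\R$, put
\[
 \Pi_n(\mu):=\prod_{k=1}^nb_k^2\,|G_\mu(a+\mathrm ib_k)|^2,\qquad
 F^n_\mu(a):=\tfrac12e^{a-m(\mu)}\Pi_n(\mu).
\]
Every factor of $\Pi_n$ lies in $(0,1]$, so $F_\mu(a):=\lim_nF^n_\mu(a)$
exists. We write $D_sF_\mu(a)$ for the derivative of
$p\mapsto F_{\mu_{s,p}}(a)$ at $p=0$, and likewise for $F^n$.
\end{definition}

\begin{lemma}[Interlacing]\label{L:inter}
If $K\ge2$ and $0<\zeta_1<\eta_1<\zeta_2<\dots<\eta_{K-1}<\zeta_K$, then
\[
 \frac{\prod_i(1+\zeta_i)}{\prod_j(1+\eta_j)}
 >1+\frac{\prod_i\zeta_i}{\prod_j\eta_j}.
\]
\end{lemma}

\begin{proof}
The number $\zeta^*:=\zeta_1\zeta_2/\eta_1$ lies in $(\zeta_1,\zeta_2)$, and
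\[
 (1+\zeta_1)(1+\zeta_2)-(1+\eta_1)(1+\zeta^*)
 =(\eta_1-\zeta_1)(\zeta_2-\eta_1)/\eta_1>0 .
\]
Replace $\zeta_1,\eta_1,\zeta_2$ by $\zeta^*$ and repeat.
\end{proof}

\begin{lemma}[Properties of $F$]\label{L:F}
Let $\mu\in\mathcal P_2$ and $a\in\R$.
\begin{enumerate}
\item[(i)] If \eqref{ratio} holds with real numbers $x_i,y_j$, not
necessarily distinct, then
\begin{equation}\label{Fratio}
 F_\mu(a)=\frac{\prod_j(1+e^{2(y_j-a)})}{\prod_i(1+e^{2(x_i-a)})}.
\end{equation}
\item[(ii)] If $\mu_n\to\mu$ weakly with bounded second moments, then
$F_{\mu_n}(a)\to F_\mu(a)$.
\item[(iii)] The derivative $D_sF_\mu(a)$ exists and equals
$\lim_nD_sF^n_\mu(a)$. Moreover, $|D_sF^n_\mu(a)|\le C(1+s^2)$, where $C$
depends only on $a$ and on a bound for the second moment of $\mu$.
\item[(iv)] We have $0\le F_\mu(a)\le\PP[m(\mu)+\xi\le a]$. The second
inequality is an equality if $\mu$ is a point mass.
\end{enumerate}
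\end{lemma}

\begin{proof}
(i) Since $\cosh y=\prod_k(1+y^2/b_k^2)$, the products $\Pi_n(\mu)$ converge
to $\prod_j\cosh(y_j-a)/\prod_i\cosh(x_i-a)$. Expanding \eqref{ratio} at
infinity gives $m(\mu)=\sum x_i-\sum y_j$. Now use
$1+e^{2y}=2e^y\cosh y$.

(ii) and (iii). The $k$th factor of $\Pi_n(\mu)$ equals
\[
 1-\iint\varepsilon\Bigl(\frac{x-a}{b_k},\frac{y-a}{b_k}\Bigr)
   \mu(dx)\mu(dy),\qquad
 \varepsilon(x,y):=1-\frac{1+xy}{(1+x^2)(1+y^2)},
\]
and $0\le\varepsilon(x,y)\le2(x^2+y^2)$. As $\sum b_k^{-2}<\infty$, the
products converge uniformly on sets of measures with bounded second moment.
This gives (ii).

For the measure $\mu_{s,p}$, the $k$th factor is a quadratic polynomial in
$p$. On $[0,1]$ its derivative is at most $C(1+s^2)/b_k^2$ in absolute
value. Hence the derivatives of $\Pi_n(\mu_{s,p})$ are bounded by
$C(1+s^2)$ and converge uniformly on $[0,1]$. Together with
$m(\mu_{s,p})=m(\mu)+ps$, this gives (iii).

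(iv) For point masses use \eqref{Fratio}. For other finitely supported
$\mu$, combine \eqref{Fratio} with Lemma~\ref{L:inter}, taking
$\zeta_i=e^{2(x_i-a)}$ and $\eta_j=e^{2(y_j-a)}$. The general case follows
from (ii).
\end{proof}

\subsection{Girsanov transform and a family of martingales}

Put $\bar s:=\int s\,\Lambda(ds)$. In our notation, the density of
Pfaffelhuber, Staab and Wakolbinger (2012) with respect to the neutral
process reads
\begin{equation}\label{Z}
 Z_t:=\exp\Bigl(m(X_t)-m(X_0)-\bar st-\frac12\int_0^tV(X_r)\,dr\Bigr).
\end{equation}
Up to the factor $e^{m}$, selection therefore amounts to killing the
neutral process at rate $V/2$. The points $a\pm\mathrm ib_k$ have been
chosen so that resampling makes $\lim_n\Pi_n$ grow at exactly this rate.

\begin{proposition}[Martingale property of $F$]\label{P:mart}
If $(X_t)$ solves the martingale problem, then for every $a\in\R$ the
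process
\[
 F_{X_t}(a)-\int_0^t\!\int D_sF_{X_r}(a)\,\Lambda(ds)\,dr
\]
is a local martingale. If $(X_t)$ solves the problem only up to a stopping
time, the conclusion holds up to that time.
\end{proposition}

\begin{proof}
Let $\Phi(\mu)=\phi(\langle\mu,f_1\rangle,\dots,\langle\mu,f_d\rangle)$ with
$\phi$ smooth and $f_k$ Lipschitz. By It\^o's formula, $\Phi(X_t)$ has drift
$(\mathcal G_{\rm res}+\mathcal G_{\rm sel}+\mathcal G_{\rm mut})\Phi$, where
\begin{gather*}
 \mathcal G_{\rm res}\Phi=\frac12\sum_{k,l}\phi_{kl}\Cov_\mu(f_k,f_l),\qquad
 \mathcal G_{\rm sel}\Phi=\sum_k\phi_k\Cov_\mu(\mathrm{id},f_k),\\
 \mathcal G_{\rm mut}\Phi=\int\frac{d}{dp}\Phi(\mu_{s,p})\Big|_{p=0}
 \Lambda(ds).
\end{gather*}
The product rule gives the infinitesimal form of \eqref{Z}, namely
\begin{equation}\label{conj}
 (\mathcal G_{\rm res}+\mathcal G_{\rm sel})(e^{-m}\Phi)
 =e^{-m}\bigl(\mathcal G_{\rm res}\Phi-\tfrac12V\Phi\bigr).
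\end{equation}

Up to a constant, $\Pi_n(\mu)$ is the product of
$G_\mu(z)=\langle\mu,f_z\rangle$ over the $2n$ points
$z=a\pm\mathrm ib_k$, where $f_z(x):=(z-x)^{-1}$. For $z\ne z'$, partial
fractions and \eqref{nev} yield
\[
 \frac{\Cov_\mu(f_z,f_{z'})}{G_\mu(z)G_\mu(z')}
 =\frac{1/G_\mu(z)-1/G_\mu(z')}{z-z'}-1
 =\int\frac{\rho_\mu(dy)}{(z-y)(z'-y)},
\]
with the covariance extended bilinearly. Let
$P_n(y):=\prod_{k\le n}(1+y^2/b_k^2)$. The sum of the last integrand over
all ordered pairs $z\ne z'$ is $(P_n''/P_n)(y-a)$. Since $\rho_\mu$ has mass
$V(\mu)$, equation \eqref{conj} gives
\begin{equation}\label{err}
 (\mathcal G_{\rm res}+\mathcal G_{\rm sel})F^n_\mu(a)
 =\frac12F^n_\mu(a)\int\Bigl(\frac{P_n''}{P_n}(y-a)-1\Bigr)\rho_\mu(dy).
\end{equation}
Here $P_n''/P_n=T_n^2+T_n'$, where $T_n(y):=\sum_{k\le n}2y/(y^2+b_k^2)$. We
have $|T_n|\le|\tanh|\le1$ and $|T_n'|\le\sum_k2/b_k^2=1$. Also,
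$T_n^2+T_n'\to\tanh^2+\tanh'=1$ pointwise. So the right-hand side of
\eqref{err} tends to zero and is bounded by $e^{a-m(\mu)}V(\mu)$.

Stop the process when its second moment reaches a given level. Then
$F^n_{X_t}(a)$ minus the integral of its drift is a martingale. By
Lemma~\ref{L:F}(iii) and the bound just obtained, it is bounded on finite
time intervals, uniformly in $n$. Let $n\to\infty$ and apply dominated
convergence.
\end{proof}

\subsection{A particle system}

The next proof expands a determinant over noncolliding trajectories, in the
manner of Karlin and McGregor (1959). We then superimpose two particle
systems and switch between them along closed curves. This device comes from
the theory of double dimers and of Temperley--Lieb immanants; see Kenyon
(2014) and Rhoades and Skandera (2005). No result of these theories is
assumed.

\begin{proposition}[Adding one locus]\label{P:key}
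For $\nu\in\mathcal P_2$, $s\ne0$, $p\in[0,1]$ and $a\in\R$,
\begin{equation}\label{key}
 F_{\nu_{s,p}}(a)\ge\bigl(1-u(s,p)\bigr)F_\nu(a)+u(s,p)F_\nu(a-s).
\end{equation}
The inequality is strict if $0<p<1$ and $\nu$ has finite support with at
least two points.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:F}(ii) we may assume that the support of $\nu$ has $K$
points, $2\le K<\infty$. After a translation, $a=0$. Put $q:=1-p$.

\medskip\noindent\emph{Step 1: A tridiagonal matrix.}
In the basis of orthonormal polynomials, multiplication by $x$ in
$L^2(\nu)$ is a symmetric tridiagonal matrix $J$ indexed by
$0,\dots,K-1$. Write $J(i,i)=\alpha_i$ and $J(i-1,i)=c_i>0$. Let $J'$ be $J$
with row and column $0$ deleted, and let $\gamma(z):=(z-J')^{-1}(1,1)$.
Since $G_\nu(z)=(z-J)^{-1}(0,0)$, Cramer's rule and the Schur complement
formula give
\[
 G_\nu(z)=\frac{\det(z-J')}{\det(z-J)}=\frac1{z-\alpha_0-c_1^2\gamma(z)} .
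\]
Define a symmetric tridiagonal matrix $B_p$, indexed by the \emph{sites}
$-(K-1),\dots,K-1$, by
\begin{gather*}
 B_p(0,0)=\alpha_0+qs,\qquad B_p(-i,-i)=\alpha_i,\qquad
 B_p(i,i)=\alpha_i+s\quad(i\ge1),\\
 B_p(0,-1)=\sqrt p\,c_1,\qquad B_p(0,1)=\sqrt q\,c_1,\qquad
 B_p(\pm(i-1),\pm i)=c_i\quad(i\ge2).
\end{gather*}
Taking the Schur complement at site $0$, we find
\[
 \det(z-B_p)=\det(z-J')\det(z-s-J')
 \Bigl(\frac p{G_\nu(z)}+\frac q{G_\nu(z-s)}\Bigr),
\]
and therefore
\begin{equation}\label{GB}
 G_{\nu_{s,p}}(z)=qG_\nu(z)+pG_\nu(z-s)
 =\frac{\det(z-B_p)}{\det(z-J)\det(z-s-J)} .
\end{equation}
By Lemma~\ref{L:F}(i), $F_{\nu_{s,p}}(0)$ equals
$\Theta(p):=\det(1+e^{2B_p})$ times a positive constant that does not depend
on $p$. Since $F_{\nu_{s,0}}(0)=F_\nu(0)$ and $F_{\nu_{s,1}}(0)=F_\nu(-s)$,
we have to show that
\begin{equation}\label{goal}
 \Theta(p)\ge\bigl(1-u(s,p)\bigr)\Theta(0)+u(s,p)\Theta(1).
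\end{equation}

\medskip\noindent\emph{Step 2: Expansion over trajectories.}
We have $\Theta(p)=\operatorname{tr}e^{2\widehat B}$, where $\widehat B$ is
the extension of $B_p$ to the exterior algebra as a derivation. The
standard basis of this algebra is indexed by the sets $\omega$ of sites,
which we read as particle configurations. The diagonal entries are
$\widehat B(\omega,\omega)=\sum_{i\in\omega}B_p(i,i)$. If $\omega'$ arises
from $\omega$ by moving a particle from $i$ to a vacant neighbour $j$, then
$\widehat B(\omega,\omega')=B_p(i,j)$. No sign appears, because such a move
preserves the order of the particles. All other entries vanish.

Expand $e^{2\widehat B}$ in powers of the off-diagonal part. This writes
$\Theta(p)$ as the total weight of all trajectories
$(\omega_t)_{t\in\R/2\mathbb Z}$ with finitely many jumps. The jump times are
distinct and are integrated against Lebesgue measure. A trajectory has the
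nonnegative weight
\begin{equation}\label{weight}
 \prod_{\text{jumps }i\to j}B_p(i,j)\cdot
 \exp\Bigl(\int_0^2\sum_{i\in\omega_t}B_p(i,i)\,dt\Bigr).
\end{equation}

\medskip\noindent\emph{Step 3: Folding.}
The \emph{fold} of a trajectory records the numbers
$n_i(t):=|\omega_t\cap\{-i,i\}|$ for the \emph{levels} $i=0,\dots,K-1$.
Thus $n_0\le1$ and $n_i\le2$. A fold has the same jump times as its
trajectory. We fix a fold and describe all trajectories that produce it.

On the cylinder $[0,K-1]\times\R/2\mathbb Z$, draw a vertical segment at
level $i$ over each maximal time interval on which $n_i=1$. For a jump
between levels $i-1$ and $i$ at time $t$, draw the horizontal segment
$[i-1,i]\times\{t\}$. At each of the two levels involved in a jump, the
occupation number is $1$ either just before or just after the jump, but
not both. Hence each end of a horizontal segment meets exactly one end of a
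vertical segment, and conversely. The segments therefore form disjoint
simple closed curves.

A trajectory with this fold assigns signs to the segments. The sign of a
vertical segment at a level $i\ge1$ tells which of the sites $\pm i$ is
occupied. The sign of a horizontal segment tells on which side of site $0$
the jump takes place. An assignment of signs comes from a trajectory, and
then from exactly one, if and only if the following holds at every corner
at a level $i\ge1$. The two signs agree if $n_i$ changes between $0$ and
$1$, and they differ if $n_i$ changes between $1$ and $2$.

Orient a positive vertical segment forward in time, and a positive
horizontal segment in the direction in which the particle changes level.
Orient negative segments the other way. In each of the four cases $0\to1$,
$1\to0$, $1\to2$ and $2\to1$, the condition at a corner says that one
segment points into the corner and the other points out of it.

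Remove the vertical segments at level $0$. What remains consists of closed
curves that avoid level $0$, and of arcs with both ends at level $0$, which
we call \emph{excursions}. We have shown that the trajectories with the
given fold correspond bijectively to the choices of an orientation for each
of these curves and each excursion.

The diagonal entry of $B_p$ at site $\pm i$, $i\geq1$, is
$\alpha_i+s/2\pm s/2$, and at site $0$ it is $\alpha_0+s/2+(q-p)s/2$. So the
weight \eqref{weight} equals
\begin{equation}\label{weight2}
 W\,q^{k_+/2}\,p^{k_-/2}
 \exp\Bigl(\frac s2\bigl((q-p)T+\Delta\bigr)\Bigr).
\end{equation}
Here $W>0$ depends on the fold but not on the signs or on $p$, and $k_\pm$
counts the jumps between the sites $0$ and $\pm1$. Further, $T$ is the time
for which site $0$ is occupied, and $\Delta$ is the total signed time
displacement along the oriented curves and excursions.

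\medskip\noindent\emph{Step 4: Two consequences of planarity.}
Embed the cylinder in the plane by $(i,t)\mapsto(1+i)e^{\mathrm i\pi t}$.
Level $0$ becomes the unit circle, and time runs counterclockwise. Call a
jump from level $0$ to level $1$ an \emph{exit}, and the reverse jump an
\emph{entrance}.

(a) \emph{Every excursion joins an exit to an entrance.} The excursions are
disjoint arcs outside the open unit disc, so the ends of one cannot
separate the ends of another on the circle. Hence an even number of ends
lies between the two ends of any excursion. Exits and entrances alternate
around the circle, and (a) follows.

For an excursion $E$, let $\ell_E\in\R$ be its signed time displacement when
it is traversed from the exit to the entrance.

(b) \emph{We have $T+\sum_E\ell_E\in\{0,2\}$.} Let $C$ be a closed curve that
meets level $0$. Follow one of its segments at level $0$ forward in time.
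Unless this segment is the whole circle, it ends in an exit. By (a), the
next excursion leads to an entrance, where a segment at level $0$ begins.
So $C$ can be oriented such that all its segments at level $0$ run forward
and all its excursions run from exit to entrance. Consequently,
$T+\sum_E\ell_E$ is twice the sum of the winding numbers of these curves
$C$ about the origin.

The open unit disc does not meet the Jordan curve $C$ and lies immediately
to its left. The winding number is therefore $1$ if the disc is inside $C$,
and $0$ otherwise. Two disjoint Jordan curves that both enclose the disc are
nested, and the outer one cannot meet the unit circle. Hence at most one of
the winding numbers equals $1$, which proves (b).

\medskip\noindent\emph{Step 5: Jensen's inequality.}
By (a), an excursion oriented from exit to entrance has two positive jumps
at level $0$, and with the opposite orientation it has two negative ones.
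Summing \eqref{weight2} over all orientations gives
\begin{equation}\label{foldsum}
 W'\,e^{(q-p)sT/2}\prod_E\bigl(qe^{s\ell_E/2}+pe^{-s\ell_E/2}\bigr).
\end{equation}
The factor $W'>0$ includes the curves that avoid level $0$, and does not
depend on $p$. By Jensen's inequality, \eqref{foldsum} is at least
\[
 W'\exp\Bigl((q-p)\frac s2\Bigl(T+\sum_E\ell_E\Bigr)\Bigr),
\]
with equality for $p\in\{0,1\}$. By (b), this lower bound is either $W'$ or
$W'e^se^{-2sp}$, depending on the fold. Integrating over all folds, we obtain
constants $C_0,C_1\ge0$ such that
\[
 \Theta(p)\ge C_0+C_1e^{-2sp}\quad\text{for all }p\in[0,1],
\]
with equality for $p\in\{0,1\}$. Kimura's formula \eqref{kimura} can be
written as $e^{-2sp}=1-u(s,p)+u(s,p)e^{-2s}$, and \eqref{goal} follows.

Finally, let $0<p<1$. Jensen's inequality is then strict for the folds with
a single particle that makes one excursion to level $1$, because
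$\ell_E>0$ for these. They have positive total weight, so \eqref{goal} is
strict.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $(X_t)$ be the fitness distribution under \eqref{sde}, started from any
finitely supported $\mu$. By Proposition~\ref{P:mart} with $\Lambda=0$ and by
Lemma~\ref{L:F}(iv), $F_{X_t}(a)$ is a bounded martingale. Since
$X_t\to\delta_{\chi_\mu}$ almost surely, Lemma~\ref{L:F}(ii) and (iv) give
\begin{equation}\label{law}
 F_\mu(a)=\PP[\chi_\mu+\xi\le a].
\end{equation}
Now let $\mu$ be as in the theorem. Applying Proposition~\ref{P:key} $L$
times, we obtain
\[
 F_\mu(a)\ge\E\Bigl[F_\nu\Bigl(a-\sum_\ell s_\ell I_\ell\Bigr)\Bigr],
 \qquad a\in\R .
\]
By \eqref{law} this is \eqref{T1a}, and \eqref{T1b} follows since
$\E[\xi]=0$. Unless $L=1$ and $\nu$ is a point mass, the last locus is added
to a measure with at least two atoms. The inequality between the
distribution functions is then strict for every $a$, and so is the
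inequality between the means.\hfill$\square$

\section{Proof of Theorem~\ref{T2}}\label{S2}

Recurrent mutation keeps adding loci at infinitesimal frequency, so
Proposition~\ref{P:key} controls the drift in Proposition~\ref{P:mart}. We
prove the resulting comparison up to a stopping time. In this form it also
shows that the density \eqref{Z} is a true martingale. It thus takes the
place of the exponential moment bounds of Pfaffelhuber, Staab and
Wakolbinger (2012).

\subsection{Comparison with independent sites}

\begin{lemma}[Stopped comparison]\label{L:comp}
Let $X_0=\delta_0$, and suppose that $(X_r)$ solves the martingale problem up
to a stopping time $\tau\le t$. If $(S_r)$ is independent of $(X_r)$ and
$\tau$, then
\[
 m(X_\tau)+S_{t-\tau}+\xi\;\preceq\;S_t+\xi .
\]
\end{lemma}

\begin{proof}
Since $\kappa(s)\le1+2|s|$, the measure $\kappa(s)\Lambda(ds)$ has finite mass
$c$ and finite first moment. Consider the bounded operator
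\[
 Qg(a):=\int\bigl(g(a-s)-g(a)\bigr)\kappa(s)\Lambda(ds),
\]
for which $e^{rQ}g(a)=\E[g(a-S_r)]$. Both sides of \eqref{key} agree at
$p=0$. Differentiating there gives
\[
 \int D_sF_\nu(a)\,\Lambda(ds)\ge QF_\nu(a),\qquad\nu\in\mathcal P_2 .
\]
By Proposition~\ref{P:mart}, the process
$F_{X_r}(a)-\int_0^rQF_{X_{r'}}(a)\,dr'$, stopped at $\tau$, is a local
submartingale. It is bounded, and hence a submartingale.

Put $Y_r:=F_{X_r}$ for $r\le\tau$ and $Y_r:=e^{(r-\tau)Q}F_{X_\tau}$ for
$r>\tau$. Let $\varphi_r(a):=\E[Y_r(a)]\in[0,1]$. Then
$\varphi_r(a)-\int_0^rQ\varphi_{r'}(a)\,dr'$ is nondecreasing in $r$, and
therefore
\[
 e^{cr}\varphi_r\ge\varphi_0+\int_0^r(Q+c)\,e^{cr'}\varphi_{r'}\,dr' .
\]
The operator $Q+c$ preserves positivity, so iteration gives
$\varphi_t\ge e^{tQ}\varphi_0$. By Lemma~\ref{L:F}(iv),
\[
 \PP[m(X_\tau)+S_{t-\tau}+\xi\le a]\ge\varphi_t(a)
 \ge e^{tQ}\varphi_0(a)=\PP[S_t+\xi\le a].\qedhere
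\]
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

\emph{Step 1: The neutral process.}
With bounded test functions, the neutral problem has a unique solution
$\PP^0$ on the space of weakly continuous paths of probability measures.
This is the classical Fleming--Viot process; see Dawson (1993), Theorem
5.4.1, and Ethier and Kurtz (1993). Its mean measure at time $t$ is the law
at time $t$ of the compound Poisson process with jump measure $\Lambda$,
which has finite second moment.

For Lipschitz $f$, the martingales belonging to the truncations of $f$
therefore converge in $L^2$. For $f_n(x):=x^2\wedge n$ we have
$|Af_n(x)|\le C(1+|x|)$, so the corresponding martingales converge in $L^1$.
By Doob's inequality, both convergences are locally uniform in probability.
Thus the second moment is continuous, and $\PP^0$ solves the neutral problem
in the sense of Definition~\ref{D:mp}.

\medskip\noindent\emph{Step 2: Existence.}
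Put $M_r:=m(X_r)-\bar sr$ and $\langle M\rangle_r:=\int_0^rV(X_{r'})\,dr'$,
so that $Z=\exp(M-\frac12\langle M\rangle)$. Fix $t$ and let
$\tau_n:=t\wedge\inf\{r:\langle M\rangle_r\ge n\}$. By Novikov's criterion,
$\PP_n:=Z_{\tau_n}\cdot\PP^0$ is a probability measure. The covariation of
$M$ with $\langle X,f\rangle$ is $\int\Cov_{X_r}(\mathrm{id},f)\,dr$. By
Girsanov's theorem, $\PP_n$ therefore solves the martingale problem up to
$\tau_n$.

Under $\PP_n$, the process $M-\langle M\rangle$ stopped at $\tau_n$ is a
square integrable martingale. Taking expectations in Lemma~\ref{L:comp}
gives $\E_n[m(X_{\tau_n})]\le v\,\E_n[\tau_n]$. Also $v\ge\bar s$, because
$s(\kappa(s)-1)\ge0$. Hence
\begin{equation}\label{varbound}
 \E_n[\langle M\rangle_{\tau_n}]=\E_n[M_{\tau_n}]\le(v-\bar s)t .
\end{equation}
By Markov's inequality,
\[
 \E^0[Z_t]\ge\PP_n[\tau_n=t]\ge1-(v-\bar s)t/n .
\]
Letting $n\to\infty$ shows that the nonnegative local martingale $Z$ is a
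martingale. The law $\PP$ with density process $Z$ then solves the
martingale problem.

\medskip\noindent\emph{Step 3: Uniqueness.}
Under any solution $\PP'$, the process $1/Z$ is the stochastic exponential
of the local martingale $\langle M\rangle-M$. So $Z_{\tau_n}^{-1}\cdot\PP'$
solves the neutral problem up to $\tau_n$. Continue it after $\tau_n$ with
the neutral dynamics. By uniqueness of $\PP^0$, the laws $\PP'$ and $\PP_n$
agree up to time $\tau_n$. Almost surely $\tau_n=t$ for large $n$, and $t$
was arbitrary, so $\PP'=\PP$.

\medskip\noindent\emph{Step 4: The inequalities.}
The stochastic order in \eqref{T2a} is Lemma~\ref{L:comp} with $\tau=t$.
Monotone convergence in \eqref{varbound} gives
$\E[\langle M\rangle_t]\le(v-\bar s)t$. Thus $M-\langle M\rangle$ is a
martingale under $\PP$, the mean fitness is integrable, and
$\E[m(X_t)]=\bar st+\E[\langle M\rangle_t]\le vt$.\hfill$\square$

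\section{Proof of Theorem~\ref{T3}}\label{S3}

We first express $U_\nu$ through the interlacing sequences of $\nu$. We then
compare a shift of the mutant's fitness with a weakening of selection in
the whole population.

\subsection{Fixation of one haplotype}

For $\mu$ as in \eqref{ratio}, put
\[
 \psi_\mu(x):=\frac{\prod_i\kappa(x-x_i)}{\prod_j\kappa(x-y_j)} .
\]
Common factors in \eqref{ratio} do not affect this function.

\begin{lemma}[Fixation density]\label{L:fix}
Let the initial fitness distribution be $\mu$. A haplotype with fitness $x$
and initial frequency $\epsilon$ fixes with probability
$\epsilon\,\psi_\mu(x)$. Consequently,
\begin{equation}\label{U}
 \int\psi_\nu\,d\nu=1,\qquad U_\nu(s)=\int\psi_\nu(x+s)\,\nu(dx).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_K$ be the atoms of $\mu$. By \eqref{law}, the right-hand
side of \eqref{Fratio} equals
$\sum_i\PP[\chi_\mu=x_i]/(1+e^{2(x_i-a)})$. Take partial fractions in the
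variable $e^{-2a}$ here, and in the variable $z$ in \eqref{ratio}. This
gives
\[
 \PP[\chi_\mu=x_i]
 =\frac{\prod_j(1-e^{-2(x_i-y_j)})}{\prod_{k\ne i}(1-e^{-2(x_i-x_k)})},
 \qquad
 \mu(\{x_i\})=\frac{\prod_j(x_i-y_j)}{\prod_{k\ne i}(x_i-x_k)} .
\]
The quotient of these two numbers is $\psi_\mu(x_i)$.

Haplotypes of equal fitness can be merged. So for fixed $\mu$, the fixation
probability of a haplotype with fitness $x_i$ is a nonnegative additive
function of its initial frequency. It is therefore linear, which proves the
first claim and the first identity in \eqref{U}.

It follows that $u_\nu(s,p)=p\int\psi_{\nu_{s,p}}(x+s)\,\nu(dx)$. The
eigenvalues of $B_p$ are continuous in $p$, so \eqref{GB} shows that
$\psi_{\nu_{s,p}}\to\psi_\nu$ pointwise as $p\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

Let $x_1<y_1<\dots<x_K$ belong to $\nu$, where $K\ge2$. For $\theta>0$, put
\[
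 f_\theta(y):=\int_0^\theta e^{-2yr}\,dr=\theta/\kappa(\theta y).
\]
The function $f_1$ is log-convex with negative derivative. For
$\theta<\theta'$, the ratio $f_\theta/f_{\theta'}$ is strictly increasing.
Indeed, $e^{2\theta y}f_\theta(y)$ is strictly increasing, while
$e^{2\theta y}(f_{\theta'}-f_\theta)(y)$ is strictly decreasing.

\medskip\noindent\emph{Step 1: Comparison with the neutral value.}
The function $(\log\kappa)'$ is positive and decreasing. Pairing $y_j$ with
$x_{j+1}$, we get $(\log\psi_\nu)'(x)\ge(\log\kappa)'(x-x_1)>0$. By
\eqref{U}, $U_\nu(s)-1$ has the sign of $s$.

\medskip\noindent\emph{Step 2: A superadditive functional.}
For a positive function $f$ on $\R$, put
\[
 \mathcal M_x(f):=\frac{\prod_if(x-x_i)}{\prod_jf(x-y_j)},\qquad
 \mathcal H(f):=\Bigl(\int\frac{\nu(dx)}{\mathcal M_x(f)}\Bigr)^{-1}.
\]
Both functionals are homogeneous of degree one, and continuous under
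pointwise convergence to a positive limit.

Suppose that $g/f$ is strictly monotone. Its values at the points $x-x_i$
and $x-y_j$ then interlace. Lemma~\ref{L:inter} gives
$\mathcal M_x(1+g/f)>1+\mathcal M_x(g/f)$, that is,
$\mathcal M_x(f+g)>\mathcal M_x(f)+\mathcal M_x(g)$. The weighted harmonic
mean is strictly increasing and superadditive, so
\begin{equation}\label{super}
 \mathcal H(f+g)>\mathcal H(f)+\mathcal H(g).
\end{equation}
Apply the first identity in \eqref{U} to the image of $\nu$ under
$x\mapsto\theta x$, and the second to $\nu$ itself. This gives
\begin{equation}\label{Hvals}
 \mathcal H(f_\theta)=\theta,\qquad
 \mathcal H\bigl(f_1(\cdot+s)\bigr)=1/U_\nu(s).
\end{equation}

\medskip\noindent\emph{Step 3: Comparison with Kimura's value.}
Let
\[
 R(y):=\int_0^12|s|e^{-2s\theta}f_\theta(y)\,d\theta .
\]
Approximate $R$ by Riemann sums, and add their terms in order of increasing
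$\theta$. The ratio of each partial sum to the next term is strictly
increasing. Hence \eqref{super} and \eqref{Hvals} yield
\[
 \mathcal H(R)\ge\int_0^12|s|e^{-2s\theta}\,\theta\,d\theta=R(0).
\]
Integration by parts gives
\begin{equation}\label{parts}
 f_1(y+s)=e^{-2s}f_1(y)+\operatorname{sgn}(s)R(y).
\end{equation}

Let $s>0$. The ratio $R/f_1$ is strictly increasing. By \eqref{super},
\eqref{Hvals} and \eqref{parts},
\[
 1/U_\nu(s)>e^{-2s}+R(0)=f_1(s)=1/\kappa(s).
\]

Let $s<0$. By log-convexity, $f_1/f_1(\cdot+s)$ is increasing, and so
$R/f_1(\cdot+s)$ is strictly increasing. Applying \eqref{super} to
$e^{-2s}f_1=f_1(\cdot+s)+R$, we obtain
\[
 1/U_\nu(s)<e^{-2s}-R(0)=f_1(s)=1/\kappa(s).
\]
These are the two remaining inequalities.\hfill$\square$

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Barton, N. H. (1995). Linkage and the limits to natural selection.
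\emph{Genetics} \textbf{140} 821--841.
\item Barton, N. H. and Otto, S. P. (2005). Evolution of recombination due
to random drift. \emph{Genetics} \textbf{169} 2353--2370.
\item Birky, C. W. and Walsh, J. B. (1988). Effects of linkage on rates of
molecular evolution. \emph{Proc. Natl. Acad. Sci. USA} \textbf{85}
6414--6418.
\item Cuthbertson, C., Etheridge, A. and Yu, F. (2012). Fixation probability
for competing selective sweeps. \emph{Electron. J. Probab.} \textbf{17},
no.~31.
\item Dawson, D. A. (1993). Measure-valued Markov processes. In
\emph{Lecture Notes in Math.} \textbf{1541} 1--260. Springer, Berlin.
\item Ethier, S. N. and Kurtz, T. G. (1993). Fleming--Viot processes in
population genetics. \emph{SIAM J. Control Optim.} \textbf{31} 345--386.
\item Ethier, S. N. and Shiga, T. (2000). A Fleming--Viot process with
unbounded selection. \emph{J. Math. Kyoto Univ.} \textbf{40} 337--361.
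\item Felsenstein, J. (1974). The evolutionary advantage of recombination.
\emph{Genetics} \textbf{78} 737--756.
\item Fisher, R. A. (1930). \emph{The Genetical Theory of Natural
Selection}. Clarendon Press, Oxford.
\item Good, B. H. and Desai, M. M. (2013). Fluctuations in fitness
distributions and the effects of weak linked selection on sequence
evolution. \emph{Theor. Popul. Biol.} \textbf{85} 86--102.
\item Hill, W. G. and Robertson, A. (1966). The effect of linkage on limits
to artificial selection. \emph{Genet. Res.} \textbf{8} 269--294.
\item Karlin, S. and McGregor, J. (1959). Coincidence probabilities.
\emph{Pacific J. Math.} \textbf{9} 1141--1164.
\item Kelly, M. (2013). Upper bound on the rate of adaptation in an asexual
population. \emph{Ann. Appl. Probab.} \textbf{23} 1377--1408.
\item Kenyon, R. (2014). Conformal invariance of loops in the double-dimer
model. \emph{Comm. Math. Phys.} \textbf{326} 477--497.
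\item Kerov, S. (1998). Interlacing measures. \emph{Amer. Math. Soc. Transl.
Ser. 2} \textbf{181} 35--83.
\item Kimura, M. (1962). On the probability of fixation of mutant genes in a
population. \emph{Genetics} \textbf{47} 713--719.
\item Lessard, S. and Kermany, A. R. (2012). Fixation probability in a
two-locus model by the ancestral recombination--selection graph.
\emph{Genetics} \textbf{190} 691--707.
\item Maassen, H. (1992). Addition of freely independent random variables.
\emph{J. Funct. Anal.} \textbf{106} 409--438.
\item Maynard Smith, J. (1968). Evolution in sexual and asexual populations.
\emph{Amer. Nat.} \textbf{102} 469--473.
\item Muller, H. J. (1932). Some genetic aspects of sex. \emph{Amer. Nat.}
\textbf{66} 118--138.
\item Overall, A. D. J. and Waxman, D. (2024). Influence of selection on the
probability of fixation at a locus with multiple alleles. \emph{BMC
Genomics} \textbf{25}.
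\item Pfaffelhuber, P., Staab, P. R. and Wakolbinger, A. (2012). Muller's
ratchet with compensatory mutations. \emph{Ann. Appl. Probab.} \textbf{22}
2108--2132.
\item Rhoades, B. and Skandera, M. (2005). Temperley--Lieb immanants.
\emph{Ann. Comb.} \textbf{9} 451--494.
\item Schweinsberg, J. (2017). Rigorous results for a population model with
selection I: evolution of the fitness distribution. \emph{Electron. J.
Probab.} \textbf{22}, no.~37.
\item Yu, F., Etheridge, A. and Cuthbertson, C. (2010). Asymptotic behavior
of the rate of adaptation. \emph{Ann. Appl. Probab.} \textbf{20} 978--1004.
\item Yuzbashyan, E. A., Feigel, A. and Morozov, A. V. (2026). Fluctuation
theorems and exact multi-allele fixation probabilities. Preprint,
arXiv:2610.04090.
\end{list}}

\end{document}
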